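# Connected maximum cut from a single exchange argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that Connected Maximum Cut has a polynomial-time $\Omega(1/\log n)$-approximation, the main theorem of Hajiaghayi, Kortsarz, MacDavid, Purohit and Sarpatwar. The proof rests on one local move in a tree: exchanging an edge for a path. It never modifies the input graph, calls no other approximation algorithm, and works for all nonnegative edge weights. A separate short argument improves the ratio to $\Omega(1/\log\log n)$ for weights in $\{0,1\}$.

## 1. Introduction

Let $G=(V,E)$ be a simple graph on $n$ vertices with nonnegative rational edge weights $w$. A set $S\subseteq V$ is *connected* if $G[S]$ is connected. Its *value* is the total weight of the edges with exactly one end in $S$. Connected Maximum Cut asks for a connected set of maximum value, denoted $\mathrm{OPT}$.

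### Previous results

- Hajiaghayi et al. [1] proved the ratio $\Omega(1/\log n)$ for weights in $\{0,1\}$. This is their main theorem. They deduced $\Omega(1/\log^2 n)$ for general weights.
- Gandhi et al. [2] obtained $\Omega(1/\log n)$ for general weights. They use a constant-factor approximation for finding a subtree with the most leaves in a prescribed vertex set.
- Schieber and Vahidi [3] obtained $\Omega(1/\log\log n)$ for unweighted graphs. They use local search to find a subtree whose leaves have large total degree.

These are the best ratios I know of. We prove the following, where $H_n=1+\frac12+\dots+\frac1n\le 1+\ln n$.

**Theorem 1.** *For arbitrary nonnegative weights, a deterministic polynomial-time algorithm finds a connected set of value at least $\mathrm{OPT}/(40H_n)$.*

This contains the main theorem of [1] and the weighted bound of [2]. Section 2 is the entire proof. Section 3, which Theorem 1 does not need, recovers the ratio of [3] and also allows edges of weight zero.

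### What is new

The contribution is the proof, not the order of the ratios. The new step is Lemma 1 together with its consequence (2). It compares a locally optimal Steiner tree directly with the boundary of an arbitrary connected set.

The proof in [1] has five stages:

1. Eliminate the vertices that meet no edge of weight 1.
2. Shrink paths of degree-2 vertices, with a six-case proof that the optimum is preserved.
3. Find a spanning tree with $n/14$ leaves by swapping edges.
4. Repeatedly delete leaves and shrink again, accounting for the lost edges.
5. Turn the leaves of the best tree into a cut.

Here one exchange argument and a harmonic sum replace stages 1–4.

The outline of [2] leaves the difficulty in its maximum-leaf subroutine. As I recall, that subroutine is obtained by reduction to the unweighted directed problem, for which [7] gives a constant ratio. In undirected graphs one can instead eliminate the vertices outside the prescribed set, call a maximum-leaf spanning tree algorithm [4, 5, 6], and translate solutions in both directions. Lemma 1 replaces both the reduction and the algorithm it calls. Apart from the recollection just noted, my account of [2] and [3] follows their published abstracts.

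### Borrowed ideas

Lemma 2 is the rounding step of [1], and the passage through vertex-weighted leaves follows [2]. Both are proved in full below. Local search on the number of leaves is due to Lu and Ravi [4]. Stage 3 of [1] uses a related swap on long paths of degree-2 vertices. Moves that add a path and drop edges are familiar in Steiner problems; see, for example, [8].

## 2. Proof of Theorem 1

We may assume that $G$ is connected, by treating its components separately. We regard the empty set as connected, which does not change the optimum.

Let $d(v)$ be the total weight of the edges at $v$. Let $N(S)$ be the set of vertices outside $S$ that have a neighbour in $S$. Edges of weight zero count for adjacency.

A *leaf* of a tree is a vertex of degree at most 1. A *thread* is a maximal path all of whose vertices have degree 2 in the tree. A tree with $\ell$ leaves has fewer than $\ell$ vertices of degree at least 3. Replacing each thread by an edge gives a tree on the vertices of degree other than 2. Hence

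$$\text{there are fewer than } 2\ell \text{ vertices outside threads, and fewer than } 2\ell \text{ threads.}\tag{1}$$

### The local search

Let $U\subseteq V$ be nonempty. A *$U$-tree* is a subtree of $G$ that contains $U$ and has all its leaves in $U$. Any subtree containing $U$ becomes a $U$-tree when we *prune* it, that is, repeatedly delete leaves that are not in $U$.

An *exchange* on a $U$-tree $T$ is the following move:

> Delete an edge of $T$, rejoin the two parts by a path of $G$ with no interior vertex in $T$, and prune.

Call $T$ *locally optimal* if no exchange increases its number of leaves.

To find a locally optimal $U$-tree, prune any spanning tree and make improving exchanges while one exists. There are at most $n$ improvements. The leaf set after an exchange depends only on the deleted edge and the two ends of the new path. So each improvement takes $O(n^3)$ graph searches, and the total time is polynomial.

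**Lemma 1.** *Let $T$ be a locally optimal $U$-tree, and let $u_1,\dots,u_5$ be distinct vertices of $U$ lying in this order on a thread. Let $P$ be the path of $T$ from $u_2$ to $u_4$. Then every path of $G$ from $u_3$ to $T-V(P)$ contains $u_2$ or $u_4$.*

*Proof.* Suppose that some such path avoids $u_2$ and $u_4$. Let $x$ be its first vertex in $T-V(P)$, and let $y$ be its last vertex on $P$ before $x$. The subpath $Q$ from $y$ to $x$ has no interior vertex in $T$.

The forest $T-V(P)$ has two components, one containing $u_1$ and the other $u_5$. By symmetry, assume that $x$ is in the component of $u_1$. Let $e$ be the edge of $T$ that leaves $u_2$ towards $u_1$. It separates $x$ from $y$ in $T$, so we may exchange $e$ for $Q$.

Since $y\ne u_2$, the vertex $u_2$ becomes a new leaf. Since $y$ was not a leaf, the only leaf that can be lost is $x$. If $x$ was a leaf, then it is not on the thread, so the part of the thread from $u_1$ up to the deleted edge now dangles. Pruning this part stops at a vertex of $U$, at $u_1$ at the latest, and gives a second new leaf. In either case the number of leaves increases, a contradiction. ∎

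It follows that if a locally optimal $U$-tree has $\ell$ leaves, then

$$|N(S)\cap U|\le 10\ell\qquad\text{for every connected set } S.\tag{2}$$

Indeed, suppose that five vertices $u_1,\dots,u_5$ of $N(S)\cap U$ lie in this order on a thread. Since $S$ is connected, some path from $u_3$ to $u_1$ has its interior in $S$. This path avoids $u_2$ and $u_4$, contrary to Lemma 1. So each thread contains at most four vertices of $N(S)\cap U$, and (1) bounds the total by $2\ell+4\cdot2\ell$.

### From leaves to a cut

**Lemma 2.** *Given a subtree of $G$ with leaf set $L$, we can find in polynomial time a connected set whose value is at least half the weight of the edges meeting $L$. In particular, its value is at least $\frac14\sum_{v\in L}d(v)$.*

*Proof.* Put the non-leaves of the tree inside $S$, and the vertices not in the tree outside $S$. However we place the leaves, $S$ is connected. Place them one at a time, each on the side that cuts at least half the weight of its edges to vertices already placed. Every edge meeting $L$ is considered exactly once. The last assertion holds because $\sum_{v\in L}d(v)$ counts each such edge at most twice. ∎

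### The algorithm and its ratio

> For each $t\in\{d(v):v\in V\}$, find a locally optimal $U$-tree for $U=\{v:d(v)\ge t\}$ and apply Lemma 2 to it. Return the best set found.

Let $A$ be the value returned, and let $S^*$ be an optimal set. List $N(S^*)$ as $v_1,\dots,v_q$ with $d(v_1)\ge\dots\ge d(v_q)$.

Fix $k$ and consider the threshold $t=d(v_k)$. Then $U$ contains $v_1,\dots,v_k$, so by (2) the tree has at least $k/10$ leaves. Every leaf $v$ lies in $U$ and therefore has $d(v)\ge d(v_k)$. Lemma 2 gives $A\ge k\,d(v_k)/40$.

Every edge cut by $S^*$ has an end in $N(S^*)$. Hence

$$\mathrm{OPT}\le\sum_{k=1}^q d(v_k)\le\sum_{k=1}^q\frac{40A}{k}\le 40H_nA .$$

This proves Theorem 1. ∎

## 3. A better ratio for weights 0 and 1

**Theorem 2.** *For weights in $\{0,1\}$, a deterministic polynomial-time algorithm finds a connected set of value at least $\mathrm{OPT}/(80+242r)$, where $r=\lceil\log_2\log_2(4n)\rceil$.*

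Call an edge of weight 1 a *1-edge*. Let $m(X)$ be the number of 1-edges with both ends in $X$. We need one more lemma, whose greedy forest is a variant of the leafy forests of Lu and Ravi [5].

**Lemma 3.** *Given $X\subseteq V$ and $D\ge1$, we can find in polynomial time a set $X'\subseteq X$ and a connected set, of value $a$ say, such that*

$$|X'|\le 3|X|/D\qquad\text{and}\qquad m(X)\le m(X')+D|X|+2a .$$

*Proof.* Start with an empty forest $F$. While some $v\in X$ has at least $D$ neighbours in $X\setminus V(F)$, add to $F$ the star joining $v$ to these neighbours. If this takes $s$ steps, then $s\le|X|/D$. The final $F$ is a forest with at most $s$ components and at most $s$ non-leaves.

Every vertex of $X$ now has fewer than $D$ neighbours in $X\setminus V(F)$. So at most $D|X|$ edges inside $X$ have an end outside $F$. If $s=0$, take both required sets to be empty.

Otherwise, extend $F$ to a tree by repeatedly adding a shortest path among all paths of $G$ that join two different components. Such a path has no interior vertex in the current forest, so it destroys at most two leaves. Let $X'$ consist of the vertices of $F$ that are not leaves of the final tree. Then $|X'|\le s+2(s-1)\le 3|X|/D$.

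Apply Lemma 2 to this tree, obtaining value $a$. A 1-edge inside $V(F)$ but not inside $X'$ meets a leaf of the tree, so there are at most $2a$ such edges. ∎

*Proof of Theorem 2.* Let $U=\{v:d(v)\ge1\}$. If $U$ is empty, then $\mathrm{OPT}=0$. Otherwise find a locally optimal $U$-tree $T$, with $\ell$ leaves, and apply Lemma 2 to it.

Call $u\in U$ *deep* if it lies on a thread that contains at least two vertices of $U$ on each side of $u$. Let $X_0$ be the set of vertices of $U$ that are not deep. By (1), $|X_0|\le10\ell$.

For $i\ge 0$ put $D_i=3\cdot2^{2^i}$. For $i=0,\dots,r-1$, apply Lemma 3 to $X_i$ and $D_i$, and call the resulting subset $X_{i+1}$. Return the best of the $r+1$ connected sets found, and let $A$ be its value. The set obtained from $T$ shows that $\ell\le4A$.

*The 1-edges not inside $X_0$.* Such an edge has both ends in $U$, and one of its ends, $u_3$, is deep. Apply Lemma 1 to the five consecutive vertices $u_1,\dots,u_5$ of $U$ centred at $u_3$ on its thread. The lemma shows that the other end of the edge is $u_2$ or $u_4$. Thus all these edges join consecutive vertices of $U$ on a thread. Since $G$ is simple, each vertex meets at most two of them. By (2), an optimal set $S^*$ cuts at most $2|N(S^*)\cap U|\le20\ell$ of them. Therefore

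$$\mathrm{OPT}\le 80A+m(X_0).$$

*The 1-edges inside $X_0$.* Since $D_{i+1}=D_i^2/3$, Lemma 3 gives $D_{i+1}|X_{i+1}|\le D_i|X_i|$. Hence for $0\le i\le r$,

$$D_i|X_i|\le 6|X_0|\le 60\ell\le 240A .$$

Because $D_r\ge12n>6|X_0|$, the set $X_r$ is empty. Lemma 3 also gives $m(X_i)\le m(X_{i+1})+242A$ for each $i<r$. Summing, we get $m(X_0)\le242rA$, and so $\mathrm{OPT}\le(80+242r)A$. ∎
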